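# Plateau Sgoldstino Inflation in no-Scale Supergravity without Inflationary Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract:** We remove the $10^{-6}$ tuning of inflection-point sgoldstino inflation. We keep its single superfield and its Kähler potential, and adopt the superpotential $W=me^{-b/T}$, which is singular only at the kinetic pole. Over an explicit range of parameters we prove that the potential has a single critical point. This point is a global minimum with broken supersymmetry (SUSY) and adjustable vacuum energy, and a monotonic valley joins it to an infinite plateau protected by a shift symmetry. Only the cosmological constant is tuned. The model predicts $n_{\rm s}\simeq0.967$ and $r\simeq0.014-0.03$. The gravitino mass is exponentially smaller than the inflationary Hubble scale and lies in the range that the Higgs boson mass selects for high-scale SUSY. One more term in the exponent makes this hierarchy arbitrarily large.

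PACS numbers: 12.60.Jv, 04.65.+e, 98.80.Cq

## I. Introduction

Inflation, supersymmetry (SUSY) breaking and dark energy (DE) each introduce an energy scale, and an economical theory would obtain all three from one sector. In supergravity (SUGRA), the smallest candidate is a single chiral superfield whose scalar is both the inflaton and the sgoldstino.

Pallis [1] built such a model from the no-scale de Sitter (dS) constructions of Ref. [2]. Its Kähler potential has a pole of order one and a quartic stabilizer with coefficient $k^2$. Inflation takes place along the real direction, near an inflection point. The model has three limitations:

- $k$ must lie within about $10^{-6}$ of a critical value.
- The inflaton must start near the inflection point, almost at rest.
- The gravitino mass $m_{3/2}$ is tied to the inflationary Hubble scale $H$.

Later single-superfield inflection-point models [3] also need a tuned potential.

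Plateaus can be obtained from one superfield in two other ways. In Refs. [4, 5] the inflaton moves along the real axis, and Ferrara and Roest [5] reproduce any non-negative potential with any amount of SUSY breaking. There, flatness is a cancellation between exponentially growing terms, which no symmetry protects.

Ketov and Terada [6, 7] instead inflate along a shift-symmetric direction, with a quartic stabilizer. They observed that an asymptotically constant superpotential gives a plateau, and that a rational one gives an inverse-square plateau [7]. We borrow this idea. Their plateau models end in a SUSY vacuum, and a second, nilpotent superfield is added for SUSY breaking and DE. Without it, SUSY tends to be broken near the inflationary scale [7], and the dS vacua found in Ref. [8] have $m_{3/2}$ many orders of magnitude above a PeV.

Here we show that the Kähler potential of Ref. [1], with a single exponential superpotential, overcomes all three limitations. To our knowledge, this is the first single-superfield model that combines a symmetry-protected plateau, a SUSY-breaking dS vacuum that is provably the global minimum, and an exponentially small $m_{3/2}/H$ with no small input parameter. The price is a transplanckian excursion of the canonical inflaton. A subplanckian variant exists, but it has $m_{3/2}\sim H$.

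The shape of the potential is established in Sec. II. Secs. III and IV treat DE and SUSY breaking, Sec. V treats inflation, and Sec. VI concludes. We set $m_{\rm P}=2.4\cdot10^{18}$ GeV to unity, and use $1~{\rm PeV}=10^6$ GeV and $1~{\rm EeV}=10^9$ GeV. All quoted predictions are evaluations of the closed formulae given below.

## II. Model Set-up

We take the Kähler potential of Ref. [1],

$$K=-N\ln\left(1-(Z+Z^*)/2+k^2(Z+Z^*-2{\rm v})^4\right),\qquad {\rm v}<1,\tag{1}$$

and introduce

$$T=\frac{1-Z}{1-{\rm v}}=X+iy,\quad X=1+x,\quad \lambda^{-2}=192k^2(1-{\rm v})^3,\quad u=\frac x\lambda .\tag{2}$$

Up to a constant, which we absorb in $W$, we have $K=-N\ln\Omega$ with

$$\Omega=X+\lambda^2u^4/12,\qquad \Omega'=1+\lambda u^3/3,\qquad \Omega''=u^2.\tag{3}$$

Primes on $\Omega$ denote $x$ derivatives. The field-space metric is $J^2(dx^2+dy^2)$, where

$$J^2=2K_{TT^*}=\frac{ND}{2\Omega^2},\qquad D=\Omega'^2-\Omega\Omega''=1-u^2-\frac{\lambda u^3}3+\frac{\lambda^2u^6}{36}.\tag{4}$$

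The field space is the strip around $x=0$ on which $D>0$. Note that $K$ is invariant under shifts of $y$.

Our superpotential is

$$W=m\,e^{-b/T},\qquad m,b>0.\tag{5}$$

It tends to a constant as $|y|\to\infty$, so the shift symmetry is restored there. With $G=K+\ln|W|^2$, the F-term potential is

$$V=e^G(Y-3),\qquad Y=\frac{|F|^2}{ND},\qquad F=N\Omega'-\frac{2b\Omega}{T^2}.\tag{6}$$

Define

$$s=X^2/|T|^2\in(0,1],\qquad p=N\Omega',\qquad q=2b\Omega/X^2 .$$

Since ${\rm Re}(1/T)=s/X$ and ${\rm Re}(X^2/T^2)=2s^2-s$, we have exactly

$$e^G=m^2\Omega^{-N}e^{-2bs/X},\qquad |F|^2=p^2+2pqs-q(4p-q)s^2 .\tag{7}$$

We also define

$$n=\frac{N+\sqrt{3N}}2,\qquad b_{\rm c}(x)=\frac{X^2}{2\Omega}\left(N\Omega'+\sqrt{3ND}\right),\qquad b_0=\max_x b_{\rm c}(x).\tag{8}$$

Here $n$ is the no-scale exponent $n_+$ of Refs. [1, 2].

**Main result.** Let

$$6\le N\le12,\qquad 0<\lambda\le0.02,\qquad b_0\le b\le1.03\,n .\tag{9}$$

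The condition on $\lambda$ holds whenever $k(1-{\rm v})^{3/2}\ge3.61$. Then, on the whole strip:

- **(i)** $V\ge0$, SUSY is broken everywhere, and $V\to+\infty$ at the edges.
- **(ii)** At fixed $x$, $\partial V/\partial s<0$ for all $s\in[0,1]$. Hence $V$ increases strictly with $|y|$.
- **(iii)** At fixed $y$, including $|y|=\infty$, $V$ is strictly convex in $x$, with

$$V_{xx}/J^2>350\,(V+3e^G).\tag{10}$$

**Preliminary bounds.** For $|u|\le1.01$, Eqs. (3) and (4) give

$$0.979<X<1.021,\quad 1\le\Omega/X<1.0001,\quad|\Omega'-1|<0.007,\quad D_{uu}<-1.95 .\tag{11}$$

Moreover, $D(0)=1$, $D_u(0)=0$ and $D(\pm1.01)<0$. So the strip lies inside $|u|<1.01$, and $0<D\le1$ on it.

It follows that $n=b_{\rm c}(0)\le b_0<1.029\,n$, so the range of $b$ in Eq. (9) is not empty. Using $n<0.854N$, we find $q<1.8N<2p$. We also find

$$q-p>0.979\sqrt{3N}-0.028N>3.9 .$$

Thus $|F|^2$ is concave in $s$. Its end values are $p^2$ and $(q-p)^2$, and therefore

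$$|F|\ge q-p>3.9 .\tag{12}$$

**Proof of (i).** Put $R(s)=|F|^2-3ND$, so that $V=e^GR/(ND)$. We have $R(0)=N(N\Omega'^2-3D)>0$. The condition $b\ge b_{\rm c}(x)$ is equivalent to $q-p\ge\sqrt{3ND}$, so $R(1)\ge0$. By concavity, $R\ge0$ on $[0,1]$. Eq. (12) shows that the F-term never vanishes and that $V$ diverges as $D\to0$.

**Proof of (ii).** The derivative $\partial V/\partial s$ has the sign of $S(s)=dR/ds-2bR/X$. This is a quadratic in $s$ with positive leading coefficient, so it suffices to check its end values:

$$S(0)=-\frac{2bN}X\left(N\Omega'^2-3D-\frac{2\Omega\Omega'}X\right),\qquad S(1)=-2q(3p-q)-\frac{2b}XR(1).\tag{13}$$

For $N\ge6$, the bracket in $S(0)$ exceeds $5.91-3-2.02>0$. Since $q<2p$ and $R(1)\geq0$, $S(1)$ is negative too.

**Proof of (iii).** Set $h=G+\ln Y$. Using $Y\ge3$,

$$V_{uu}=e^G\left[Y(h_{uu}+h_u^2)-3(G_{uu}+G_u^2)\right]\ge e^GY\left[(\ln Y)_{uu}-2|G_{uu}|-G_u^2\right].\tag{14}$$

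The derivatives that we need are

$$\begin{aligned}
F_u&=\lambda\left(Nu^2-2b\Omega'/T^2+4b\Omega/T^3\right),\\
F_{uu}&=2N\lambda u-\lambda^2b\left(2u^2/T^2-8\Omega'/T^3+12\Omega/T^4\right),\\
G_u&=\lambda\left(-N\Omega'/\Omega+2b\,{\rm Re}\,T^{-2}\right),\\
G_{uu}&=\lambda^2\left(ND/\Omega^2-4b\,{\rm Re}\,T^{-3}\right).
\end{aligned}\tag{15}$$

With $N\le12$, $b\le9.27$, $|T|\ge X$ and Eq. (11), their moduli are below $1.41$, $0.58$, $0.64$ and $0.021$ respectively. By Eq. (12),

$$(\ln|F|^2)_{uu}\ge-2|F_{uu}/F|-2|F_u/F|^2>-0.56 .$$

In addition, $(-\ln D)_{uu}\ge-D_{uu}/D>1.95$. The last bracket in Eq. (14) therefore exceeds $1.95-0.56-0.042-0.41>0.9$. Eq. (10) follows from $J^2<6.3$, $\lambda^{-2}\ge2500$ and $e^GY=V+3e^G$. ∎

## III. Dark Energy

By (ii), any critical point has $y=0$. By (i) and (iii), exactly one exists, and it is the global minimum. Its Hessian is positive definite, since $V_{xy}=0$ there.

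At the edges of the strip $b_{\rm c}<0.52N<n$, so the maximum in Eq. (8) is attained in the interior. For $b=b_0$, $V$ vanishes at that point and the vacuum is Minkowski. For $b>b_0$, $R(1)$ is positive for every $x$ and the vacuum is dS. By continuity, every sufficiently small positive vacuum energy is attained.

Expanding $b_{\rm c}=n+n\lambda u-\sqrt{3N}u^2/4+\dots$, we obtain to leading order

$$\langle x\rangle=\frac{2n\lambda^2}{\sqrt{3N}},\qquad b_0=n+\frac{n^2\lambda^2}{\sqrt{3N}},\qquad \langle V\rangle=4\sqrt{\frac3N}\,m_{3/2}^2\,(b-b_0).\tag{16}$$

The observed value $\langle V\rangle\simeq7\cdot10^{-121}$ requires $b-b_0$ between $4\cdot10^{-107}$ and $9\cdot10^{-105}$ for the points of Table I. This is the counterpart of the choice $C_\Lambda\sim10^{-108}$ in Ref. [1], and it is the only tuning in the model.

## IV. SUSY Breaking

Up to relative corrections of order $\lambda^2$, Eqs. (6) and (7) give the vacuum masses

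$$m_{3/2}=me^{-n},\qquad m_x^2=\frac{12\,m_{3/2}^2}{N\lambda^2},\qquad m_y^2=\frac{8(N-3+2n)}N\,m_{3/2}^2 .\tag{17}$$

Numerically, $m_y\simeq4.2\,m_{3/2}$. At $|y|\to\infty$, on the other hand, the valley floor has height $V_0=(N-3)m^2\equiv3H_\infty^2$. Hence

$$\frac{m_{3/2}}{H_\infty}=\sqrt{\frac3{N-3}}\;e^{-(N+\sqrt{3N})/2}.\tag{18}$$

The exponent is not a free input, because the cancellation of the vacuum energy fixes it. The obstruction discussed in Ref. [8] concerns small deformations of a SUSY Minkowski vacuum. It does not apply here, since by (i) the strip contains no SUSY point.

We couple the minimal SUSY standard model as in Ref. [1], with canonical matter fields, a $Z$-independent matter superpotential and gauge kinetic functions proportional to $Z$. These couplings respect the shift symmetry in perturbation theory.

The soft terms depend on the hidden sector only through $m_{3/2}$, $K_T$, $K_{TT^*}$ and $G_T$ at the vacuum [9]. To leading order, $K_T=-N/2$, $K_{TT^*}=N/4$ and $G_T=\sqrt{3N}/2$, just as in Ref. [1]. We thus recover its relations

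$$\widetilde m=m_{3/2},\quad |A|=\sqrt{3N}\,m_{3/2},\quad|B|=(1+\sqrt{3N})\,m_{3/2},\quad|M_{\rm a}|=\sqrt{\frac3N}\,\frac{1-{\rm v}}{\rm v}\,m_{3/2}.\tag{19}$$

For a degenerate spectrum, Ref. [1] infers $3\lesssim\widetilde m/{\rm EeV}\lesssim300$ from the Higgs boson mass, following Ref. [10]. All the points of Table I fall in this window.

## V. Plateau Inflation

We first show that the plateau is robust (Sec. V A). We then compute the observables (Sec. V B), estimate reheating (Sec. V C) and survey the parameters and initial conditions (Sec. V D).

### A. Plateau Conditions

Let $\sigma=1/(1+y^2)$. Since $V$ is even in $y$ and analytic in $1/y$ at infinity, it is analytic in $\sigma$ on the closed interval $[0,1]$. By (iii), there is a unique analytic valley $\bar x(\sigma)$. Its floor $V_{\rm I}=V(\bar x,\sigma)$ obeys $dV_{\rm I}/d\sigma=V_\sigma<0$ on $[0,1]$, by (ii).

The canonical distance $\phi$ along the valley is asymptotically linear in $y$. Therefore, for all parameters in Eq. (9),

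$$V_{\rm I}=V_0\left(1-\mu^2/\phi^2+O(\phi^{-4})\right),\qquad\mu^2>0,\tag{20}$$

and $V_{\rm I}$ decreases monotonically to the vacuum. Eq. (10) shows that the transverse mass exceeds $30H$ during inflation.

This structure survives changes of the model in the following two senses.

**Deformations of $G$.** For any function $G(x,\sigma)$,

$$V=e^G\left(\frac{G_x^2+G_y^2}{G_{xx}+G_{yy}}-3\right),\qquad \sigma_y^2=4\sigma^3(1-\sigma),\qquad\sigma_{yy}=6\sigma^2-8\sigma^3 .\tag{21}$$

Thus $V$ is a smooth function of $G$ and its first two $(x,\sigma)$ derivatives, even at $\sigma=0$.

Take a closed rectangle in $(x,\sigma)$ around the valley. A deformation $\delta G$ that is small in $C^5$ on this rectangle changes $V$ by an amount that is small in $C^3$. The strict inequalities $V_{xx}>0$, $V_\sigma<0$ and $\partial\langle V\rangle/\partial b>0$ hold on a compact set, so they persist. The valley, Eq. (20) and the vacuum therefore persist too, and $b$ can reset the vacuum energy.

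This class includes all small shift-symmetric corrections to $K$, and all small corrections to $W$ with real coefficients that are regular on the strip and at $T=\infty$. Our structural assumptions are CP invariance, $y\to-y$, and that shift-symmetry breaking fades at infinity in this way.

**Other superpotentials.** Let $N>3$, and let $W(T)=W(T^*)^*$ be holomorphic near the line $X=1$, including the point at infinity. On that line define

$$P=|NW-2W_T|^2/N,\qquad U=P-3|W|^2 .\tag{22}$$

Suppose that $P>0$ for $\sigma\in[0,1]$. Then, for sufficiently small $\lambda$, $V$ is strictly convex in $x$, and

$$V_{\rm I}=U+O(\lambda^2)\tag{23}$$

holds uniformly, together with any fixed number of $\sigma$ derivatives.

To see this, write $V=\widehat P/D-\widehat Q$, where

$$\widehat P=\Omega^{-N}|N\Omega'W-2\Omega W_T|^2/N,\qquad \widehat Q=3\Omega^{-N}|W|^2 .$$

Both are analytic in $(u,\sigma,\lambda)$. At $\lambda=0$ they reduce to the $u$-independent functions $P$ and $3|W|^2$. Since $(-\ln D)_{uu}>1.95$, convexity holds for small $\lambda$.

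At $\lambda=0$ the minimum is at $u=0$, so the implicit function theorem gives $\bar u=O(\lambda)$. At $u=0$ we have $V=U$ and $V_u=O(\lambda)$, which proves Eq. (23). The leading correction is $-\lambda^2V_x^2/4P$, evaluated at $x=0$.

### B. Inflation Analysis

The field-space curvature $-(\ln J)_{xx}/J^2$ is positive by Eq. (11). The geodesic curvature of the valley stays finite as $\lambda\to0$. Together with Eq. (10), this justifies the usual single-field treatment, with corrections of order $\epsilon H^2/m_x^2$ [11].

For the superpotential (5), the correction in Eq. (23) changes $V_0$ by the fraction $-N(N-3)\lambda^2/4$. This is at most $0.7\%$ in size for $N\le10$, and we drop such terms from now on.

Then $b=n$, $s=\sigma$ and $\phi=\sqrt{N/2}\,y$. Using $4n^2/N=4n-N+3$, the potential factorizes:

$$V_{\rm I}=(N-3)\,m^2e^{-2ns}(1-s)(1+\gamma s),\qquad\gamma=1+\frac{4n}{N-3}.\tag{24}$$

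Its logarithmic slope is

$$L=-\frac{d\ln V_{\rm I}}{ds}=2n+\frac1{1-s}-\frac\gamma{1+\gamma s},\qquad c\equiv L(0)=\frac{2n(N-5)}{N-3},\tag{25}$$

and $\mu^2=Nc/2$. From $(ds/d\phi)^2=8s^3(1-s)/N$, the slow-roll expressions $r=16\epsilon$, $n_{\rm s}=1-6\epsilon+2\eta$ and $A_{\rm s}=V_{\rm I}/24\pi^2\epsilon$ are evaluated with

$$\epsilon=\frac4NL^2s^3(1-s),\qquad 1-n_{\rm s}=2\epsilon+\frac{8s^2}N\left[(3-4s)L+2s(1-s)\frac{dL}{ds}\right].\tag{26}$$

Inflation ends at $s_{\rm f}$, where $\epsilon=1$. The number of e-foldings after the pivot scale exits at $s_\star$ is

$$N_\star=\frac N8\int_{s_\star}^{s_{\rm f}}\frac{ds}{Ls^3(1-s)}=\frac N{8c}\left[\Phi(s_\star)-\Phi(s_{\rm f})\right].\tag{27}$$

To do the integral, factorize $L(1-s)(1+\gamma s)=c(1+a_1s)(1-a_2s)$, with $a_1,a_2>0$. Partial fractions then give

$$\Phi=\frac1{2s^2}-\frac{a_1-a_2-\gamma}s+\frac{a_1^2(a_1-\gamma)\ln(s^{-1}+a_1)+a_2^2(a_2+\gamma)\ln(s^{-1}-a_2)}{a_1+a_2}.\tag{28}$$

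At large $N_\star$ we recover the known predictions of an inverse-square plateau [7, 12], with $a_{\rm s}$ the running of $n_{\rm s}$:

$$n_{\rm s}\simeq1-\frac3{2N_\star},\qquad r\simeq\frac{\sqrt2\,\mu}{N_\star^{3/2}},\qquad a_{\rm s}\simeq-\frac3{2N_\star^2}.\tag{29}$$

### C. Sgoldstino Decay

After inflation, $y$ oscillates about the vacuum. The gauge kinetic functions let it decay into the twelve gauge bosons, with width [13]

$$\Gamma=\frac{3}{8\pi N}\left(\frac{1-{\rm v}}{\rm v}\right)^2m_y^3 .\tag{30}$$

For ${\rm v}=1/2$ and $g_*=106.75$, this channel gives $T_{\rm rh}=(72/5\pi^2g_*)^{1/4}\,\Gamma^{1/2}\simeq(0.4-20)$ PeV.

We use the standard relation for matter-like reheating [14],

$$N_\star\simeq61.1+\frac14\ln\frac{V_{\rm I\star}^2}{\rho_{\rm f}}+\frac1{12}\ln\frac{\rho_{\rm rh}}{\rho_{\rm f}},\tag{31}$$

where $\rho_{\rm f}$ and $\rho_{\rm rh}$ are the energy densities at the end of inflation and at reheating. It yields $N_\star\simeq49-50$. This is an estimate, since the first oscillations are anharmonic, and we adopt $N_\star=50$.

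Because $m_y>2m_{3/2}$, gravitinos are also produced, at a comparable rate [13]. They decay long before nucleosynthesis, but they would overproduce a stable lightest superpartner. We therefore assume that R-parity is violated, and we do not address dark matter.

### D. Parameter Space

We fix $m$ from $A_{\rm s}=2.105\cdot10^{-9}$ [15]. Eqs. (17) and (24)–(28) then leave $N$ as the only relevant parameter.

**Table I.** Predictions for $N_\star=50$, to leading order in $\lambda$.

| $N$ | 6 | 7 | 8 | 10 |
|---|---|---|---|---|
| $n$ | 5.121 | 5.791 | 6.449 | 7.739 |
| $s_{\rm f}$ | 0.291 | 0.278 | 0.268 | 0.251 |
| $s_\star$ | 0.0365 | 0.0345 | 0.0335 | 0.0325 |
| $\phi_\star$ | 8.9 | 9.9 | 10.7 | 12.2 |
| $n_{\rm s}$ | 0.967 | 0.967 | 0.967 | 0.966 |
| $r$ | 0.014 | 0.018 | 0.023 | 0.030 |
| $m/10^{-5}$ | 1.28 | 1.34 | 1.36 | 1.40 |
| $H_\star/10^4~{\rm EeV}$ | 2.8 | 3.3 | 3.7 | 4.2 |
| $m_{3/2}/{\rm EeV}$ | 184 | 98 | 52 | 15 |
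| $m_y/{\rm EeV}$ | 770 | 410 | 220 | 62 |

Planck, ACT, SPT and BICEP/Keck data give $n_{\rm s}=0.9682\pm0.0032$ and $r<0.034$ at 95% confidence [16]. Every column satisfies the bound on $r$ and agrees with $n_{\rm s}$ within $1\sigma$. Adding DESI data gives $n_{\rm s}=0.9728\pm0.0029$ [16], about $2\sigma$ above our values.

The parameter $k$, which had to be given to six digits in Ref. [1], does not enter Table I. It is limited from above only by the validity of the effective theory. The transverse mass on the plateau, $2m/\lambda$, should stay below the scale $\sqrt{N/2}\,\lambda$ of the stabilizer. With Eq. (9), this allows

$$3.61\le k(1-{\rm v})^{3/2}\lesssim18 .\tag{32}$$

**Extensions.** Consider the wider family

$$W=m\exp\left(-\frac{b\ell}{1+\xi}-\frac d{1-\xi^2}\right),\qquad\xi=\frac{T-1}\ell,\tag{33}$$

which reduces to Eq. (5) for $\ell=1$ and $d=0$. Now let $s=1/(1+y^2/\ell^2)$ and $\beta=b\ell+d$. On the line $X=1$,

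$$|W|^2=m^2e^{-2\beta s},\qquad W_T/W=b(2s^2-s)-2i\beta ys^2/\ell^2 .$$

Eq. (22) then gives

$$U=m^2e^{-2\beta s}\left[N-3+4bs-\Big(8b-\frac{4b^2}N\Big)s^2+\frac{16}N\Big(\frac{\beta^2}{\ell^2}-b^2\Big)s^3(1-s)\right].\tag{34}$$

In both cases below, $U\ge0$, so $P>0$. The minimum is non-degenerate in $y$, and $\partial U/\partial b\ne0$ there. Hence, by Eq. (23), the stated shape holds for $V_{\rm I}$ at sufficiently small $\lambda$, with $b$ again fixing the vacuum energy. We have not derived an explicit threshold on $\lambda$ for these cases.

*(a) Arbitrarily light gravitino.* For $b=n$ and $d\ge0$,

$$U=(N-3)m^2e^{-2\beta s}(1-s)(1+\gamma s+\kappa s^3),\qquad\kappa=\frac{16(\beta^2/\ell^2-n^2)}{N(N-3)} .\tag{35}$$

Since $3\kappa s^2/(1+\kappa s^3)\le(4\kappa)^{1/3}$, we have

$$-d\ln U/ds\ge2\beta+1-\gamma-(4\kappa)^{1/3}.$$

This is positive if $\beta\ge\gamma-1$ and $\beta\ell^2\ge64/(N(N-3))$, because the second condition implies $4\kappa<\beta^3$. The potential then falls monotonically to the vacuum at $y=0$, and

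$$m_{3/2}=me^{-\beta},\qquad\mu^2=N\ell^2\left(\beta-\frac{2n}{N-3}\right).\tag{36}$$

Holding $\beta\ell^2$ fixed while increasing $\beta$ makes $m_{3/2}/H$ as small as desired, with $\mu$ bounded. For example, $(N,\ell,\beta)=(4,1,18)$ and $N_\star=50$ give $r\simeq0.026$ and $m_{3/2}\simeq1$ PeV, by Eq. (29).

The strip must avoid the nearest zero of the F-term, which we estimate to require $\lambda\ll\sqrt{3N}\ell^2/4\beta$. This scales only as a power of $\beta$, although the validity of the effective theory eventually limits $\beta$.

*(b) Subplanckian inflation.* For $d=0$ and $b=-2N(N-3)/3$, the bracket in Eq. (34) is a perfect square:

$$U=(N-3)m^2e^{2|b|\ell s}\left(1-4Ns/3\right)^2 .\tag{37}$$

For $\ell<2/(N-3)$, it falls monotonically from the plateau to one of two CP-conjugate vacua at $s=3/(4N)$, and

$$\mu^2=\tfrac43N^2\ell^2\left[1-(N-3)\ell/2\right].$$

For small $\ell$, Eq. (29) gives $n_{\rm s}\simeq0.970$ at $N_\star=50$, within $1\sigma$ of both determinations above. For $N=4$ and $\ell\lesssim0.01$, the field value $\phi_\star=(8N_\star\mu^2)^{1/4}$ is subplanckian. This case needs $\lambda\ll\ell$, close to the limit of the effective theory. It also has $m_{3/2}\sim H$, above the window of Sec. IV.

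**Initial conditions.** We return to Eqs. (5) and (9) and consider the full two-field dynamics in a flat, homogeneous, expanding universe. Start with energy density $\rho_0$ at $y_0>y_1>0$, with arbitrary $x$ and arbitrary velocities.

The energy density never increases, so $Y\le3+\rho_0e^{-G}$. Since $e^{-G}$ is bounded on the strip, Eq. (12) gives $J\ge J_0>0$, where $J_0$ depends on $\rho_0$ but not on $y_0$.

While $y\ge y_1$, the energy density is at least $V_{\rm I}(y_1)$. Let $\epsilon_H=-\dot H/H^2$ and $\Delta=\ln(\rho_0/V_{\rm I}(y_1))$. Then $\int\epsilon_H\,d\ln a\le\Delta/2$.

The field-space speed per e-folding is $\sqrt{2\epsilon_H}$. By the Cauchy–Schwarz inequality, the number of e-foldings that elapse before $y$ reaches $y_1$ obeys

$$N_{\rm tot}\ge J_0^2(y_0-y_1)^2/\Delta .\tag{38}$$

At most $\Delta/2$ of them have $\epsilon_H\ge1$. So, at any given initial energy, all starting points outside a finite interval of the infinite valley produce any required amount of inflation. The overshoot problem of the inflection point does not arise.

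## VI. Conclusions

With the superpotential $me^{-b/T}$, the Kähler potential of Ref. [1] gives sgoldstino inflation without an inflection point and without its tuning. We proved, at finite stabilizer strength, that the potential has a single stable valley descending from an infinite plateau to a SUSY-breaking global minimum. This structure persists under an open set of deformations. Cancelling the vacuum energy fixes an exponential hierarchy between $m_{3/2}$ and $H$, and for $6\le N\le10$ it places the superpartners in the high-scale window. The accompanying prediction $r\gtrsim0.01$ can be tested by forthcoming B-mode measurements.

The cosmological constant remains tuned, and the asymptotic shift symmetry is an assumption about the ultraviolet theory. A microscopic origin of Eq. (5), and a treatment of dark matter and baryogenesis, are left open.
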